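# An elementary proof of Mathew's theorem on degenerate affine Hecke algebras in complex rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew proved that, for transcendental $t$, every simple module over the degenerate affine Hecke algebra of rank $t$ is a quotient of an induced object $M^t(\mathbf a)_\pi$, and that these objects are simple for generic $\mathbf a$. We deduce both statements by linear algebra from one pigeonhole lemma about disjoint transpositions. The proof works for every $t\in\mathbb C$ and uses no classification or irreducibility theorem in integer rank.

## 1. Introduction

Let $\mathrm{Rep}(S_t)$ be Deligne's category [D], and let $\mathrm{Rep}(\mathscr H_t)$ be Etingof's category [E] of modules in it over the degenerate affine Hecke algebra. For a partition $\pi=(l_2,\dots,l_k)$ of $l$ and $\mathbf a\in\mathbb C^k$, Mathew [M] defined an object $M^t(\mathbf a)_\pi$. It is induced from a one-dimensional module of $\mathscr H_{t-l}\otimes\mathscr H_{l_2}\otimes\dots\otimes\mathscr H_{l_k}$. The definitions are recalled in §2.

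As in [M], a nonzero object is *simple* if every nonzero morphism into it is an epimorphism. For $t\notin\mathbb Z_{\ge0}$ the category is abelian, and this is the usual notion.

**Previous results.** The main theorem of [M] (Theorem 4.7 there) states that, for transcendental $t$:

1. every simple object of $\mathrm{Rep}(\mathscr H_t)$ is a quotient of some $M^t(\mathbf a)_\pi$;
2. for each $\pi$, the $\mathbf a$ for which $M^t(\mathbf a)_\pi$ is not simple lie in a finite union of hypersurfaces.

Mathew's proof is the only one I know. In integer rank it uses Zelevinsky's classification [Z] for (1). For (2) it uses the Arakawa–Suzuki functors and their effect on Verma and simple modules [AS, S]. It then passes to transcendental rank by constructibility theorems for categories internal to schemes, together with a Galois argument. Ultraproducts give another general way of passing from integer rank [D, H]. They still need the integer-rank theorems as input, and need them in positive characteristic to reach algebraic $t$.

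**What is new.** We give a short direct proof of the following stronger statement. The *level* of an object is defined in §2, and every object has finite level.

**Theorem.** *Let $t$ be any complex number.*

1. *If $M\in\mathrm{Rep}(\mathscr H_t)$ is nonzero and has level at most $N$, there is a nonzero morphism $M^t(\mathbf a)_\pi\to M$ with $\pi=(1^{2N})$, for some $\mathbf a$. In particular, every simple object is a quotient of some $M^t(\mathbf a)_\pi$.*
2. *For each $\pi$, the object $M^t(\mathbf a)_\pi$ is simple for all $\mathbf a$ outside the zero set of a nonzero polynomial.*

Section 3 attaches to each object an ordinary vector space with commuting operators. The proof itself is §4. After the pigeonhole lemma, part (1) amounts to choosing a common eigenvector and part (2) to Cramer's rule. We use only definitions from [M], and we do not use the semisimplicity of $\mathrm{Rep}(S_t)$.

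Three ingredients are borrowed, and we prove what we need of each. The description of $\mathrm{Rep}(S_t)$ by functions on tuples is that of Harman and Snowden [HS]. The passage to commuting generators is standard and goes back to Drinfeld [Dr]. The vanishing observation that starts the proof of Lemma 2 appears in Church and Ellenberg [CE, Proposition 3.1].

## 2. Definitions

### Deligne's category

In integer rank $n$, let $[l]$ be the representation of $S_n$ with basis $e_f$, where $f$ runs over the $l$-tuples of distinct elements of $\{1,\dots,n\}$. Put $\mathfrak h=[1]$. The orbits of $S_n$ on pairs of tuples index a basis of $\mathrm{Hom}([l],[m])$. They also decompose $[l]\otimes[m]$ into objects $[j]$. For large $n$ the set of orbits does not depend on $n$, and the structure constants for composing and tensoring morphisms are polynomials in $n$.

The category $\mathrm{Rep}(S_t)$ is obtained by substituting $t$ for $n$ and adjoining finite direct sums and direct summands [D, §2]. An object has *level at most $N$* if it is a summand of a finite sum of objects $[l]$ with $l\le N$.

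Consider an identity between composites and tensor products of morphisms between sums of objects $[l]$, with coefficients that are constant or polynomial in the rank. If it holds for $S_n$ for all large $n$, then it holds for all $t$, because a nonzero polynomial has finitely many roots. We call this *interpolation*. It applies equally to summands cut out by idempotents that do not depend on the rank.

### The Hecke algebra

Put $L_i=\sum_{j\ne i}(i\,j)\in\mathbb C[S_n]$. The algebra $\mathscr H_n$ is generated by $S_n$ and $y_1,\dots,y_n$, subject to $\sigma y_i\sigma^{-1}=y_{\sigma(i)}$ and

$$[y_i,y_j]=\tfrac14\sum_{p\ne i,j}\big((i\,j\,p)-(j\,i\,p)\big)=\tfrac14[L_i,L_j]\qquad(i\neq j).\tag{1}$$

The second equality is a computation in $S_3$, summed over the triples $\{i,j,p\}$.

On $[l]$, the map $e_i\otimes v\mapsto L_iv$ has matrix entries $0$, $1$ and $n-l-1$. It therefore interpolates to a morphism $L\colon\mathfrak h\otimes M\to M$, natural in $M\in\mathrm{Rep}(S_t)$. An object of $\mathrm{Rep}(\mathscr H_t)$ is an object $M\in\mathrm{Rep}(S_t)$ with a morphism $y\colon\mathfrak h\otimes M\to M$ that satisfies (1), in the sense that

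$$R(y):=\big(y\circ(1\otimes y)-\tfrac14L\circ(1\otimes L)\big)\circ(1-\mathrm{flip})=0.\tag{2}$$

Here flip exchanges the first two factors of $\mathfrak h\otimes\mathfrak h\otimes M$. Morphisms are required to commute with $y$, or equivalently with

$$z:=y-\tfrac12L.$$

(In [M, §2.3] the $L$-term of (2) is written using the sum of all transpositions. That expression is a nonzero constant multiple of ours, and rescaling $y$ removes the constant. We use the normalization (1), in which [M] constructs the induced objects.)

### The induced objects

Put $\alpha=\mathbf a+\rho$, where $\rho\in\mathbb C^k$ is the half-sum of the positive roots of $\mathfrak{gl}_k$. This translation does not affect the Theorem. In integer rank, put $l_1=n-l$. The module $M^n(\mathbf a)_\pi$ is induced from the character of $\bigotimes_r\mathscr H_{l_r}$ on which permutations act trivially and each $y_i$ of the $r$-th factor acts by $\alpha_r+\frac12(l_r-1)$.

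This module has a basis $e_c$, permuted by $S_n$, indexed by the *colourings* $c\colon\{1,\dots,n\}\to\{1,\dots,k\}$ that use each colour $r\ge2$ exactly $l_r$ times. The elements $z_i=y_i-\frac12L_i$ act by

$$z_ie_c=\alpha_{c(i)}e_c-\sum_{j:\ c(j)>c(i)}(i\,j)\,e_c.\tag{3}$$

To see this, let $c$ be the weakly increasing colouring, so that $e_c$ is the generator. The embedding $\bigotimes_r\mathscr H_{l_r}\to\mathscr H_n$ sends $y_i$ to

$$y_i-\tfrac12\sum_{c(j)<c(i)}(i\,j)+\tfrac12\sum_{c(j)>c(i)}(i\,j).$$

This gives (3) for that $c$, and equivariance gives it for every $c$.

Now let $c_0$ be the weakly *decreasing* colouring, so that $c_0(i)\ge 2$ exactly when $i\le l$. The $S_n$-map $\delta\colon e_{(1,\dots,l)}\mapsto e_{c_0}$ projects $[l]$ onto our module. It is split by averaging over the stabilizer of $c_0$ in $S_l$. Neither this splitting nor the matrix entries in (3) depend on $n$. The same formulas therefore define an object of $\mathrm{Rep}(\mathscr H_t)$ for every $t$. This is $M^t(\mathbf a)_\pi$, and it comes with a split epimorphism in $\mathrm{Rep}(S_t)$,

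$$\delta\colon[l]\to M^t(\mathbf a)_\pi .$$

## 3. From objects to vector spaces

Let $S_\infty$ be the group of finitely supported permutations of $\mathbb N=\{1,2,\dots\}$. Let $S_{>m}$ be the subgroup fixing each of $1,\dots,m$. For $M\in\mathrm{Rep}(S_t)$, define the finite-dimensional space

$$V_m(M)=\mathrm{Hom}_{\mathrm{Rep}(S_t)}([m],M).$$

The group $S_m$ acts on it by permuting the positions in a tuple. The morphism $[m+1]\to[m]$ that forgets the last entry gives a map $V_m(M)\to V_{m+1}(M)$.

In integer rank, evaluation at $e_{(1,\dots,m)}$ identifies $V_m(M)$ with the vectors of $M$ fixed by all permutations of $m+1,\dots,n$. Hence, for every $t$, the space $V_m([l])$ is the space of $S_{>m}$-invariant functions on $l$-tuples of distinct elements of $\mathbb N$. By interpolation, $S_m$ acts on these functions in the usual way, and $V_m\to V_{m+1}$ is the inclusion.

Passing to sums and summands, we obtain for each $M$ a representation of $S_\infty$,

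$$V(M)=\bigcup_mV_m(M),\qquad\text{with}\quad V_m(M)=V(M)^{S_{>m}}.$$

The functor $V$ is faithful, because every object is a summand of a sum of objects $[m]$.

For $i\le m$, let $d_i\colon[m]\to\mathfrak h\otimes[m]$ be the morphism $e_f\mapsto e_{f(i)}\otimes e_f$. Any morphism $r\colon\mathfrak h\otimes M\to M'$ gives linear maps

$$r_i\colon V(M)\to V(M'),\qquad r_iv=r\circ(1\otimes v)\circ d_i\quad(v\in V_m(M),\ m\ge i).$$

In integer rank, $r_iv$ is just $r(e_i\otimes v)$. The formula for $d_i$ shows that $r_iv$ does not depend on the choice of $m$, and that $\sigma r_i\sigma^{-1}=r_{\sigma(i)}$.

For $M\in\mathrm{Rep}(\mathscr H_t)$, define operators on $V(M)$ by

$$x_i=z_i+J_i,\qquad J_i=\sum_{j<i}(i\,j).$$

They commute with $V(f)$ for every morphism $f$ of $\mathrm{Rep}(\mathscr H_t)$.

**Lemma 1.** *The operator $x_i$ preserves $V_m(M)$ for $m\ge i$ and commutes with $S_{i-1}$. The operators $x_1,x_2,\dots$ commute with each other.*

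*Proof.* The first sentence is clear from the definitions. For the second, work first in integer rank with an *arbitrary* $S_n$-map $y\colon\mathfrak h\otimes M\to M$, not assumed to satisfy (2). Let $i<j$. Equivariance gives

$$[z_i,L_j]=[L_i,z_j]=[z_i,J_j]=[z_i,(i\,j)],\qquad [J_i,x_j]=0.$$

Hence

$$[x_i,x_j]=[z_i,z_j]+[z_i,(i\,j)]=[y_i,y_j]-\tfrac14[L_i,L_j].$$

In other words, for $v\in V_m(M)$ and $m\ge j$,

$$[x_i,x_j]\,v=R(y)\circ(1\otimes1\otimes v)\circ(1\otimes d_j)\circ d_i .$$

Since $y$ and $v$ are arbitrary, interpolation gives this identity in rank $t$ whenever $M$ is a sum of objects $[l]$. It follows for a summand by extending $y$ by zero, since $L$ is natural. Now use $R(y)=0$. ∎

For $P=M^t(\mathbf a)_\pi$, the same description shows that $V_m(P)$ consists of the $S_{>m}$-invariant functions on the colourings of $\mathbb N$ that use each colour $r\ge2$ exactly $l_r$ times. The element $\delta\in V_l(P)$ is the indicator function of $c_0$. Formula (3) gives two facts in integer rank, and hence, by interpolation, in rank $t$:

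$$x_i\delta=(\alpha_{c_0(i)}+n_i)\,\delta,\qquad\text{where } n_i=\#\{j<i: c_0(j)=c_0(i)\};\tag{4}$$

$$x_i=\big(\text{multiplication by the function }c\mapsto\alpha_{c(i)}\big)+\big(\text{an operator independent of }\alpha\big).\tag{5}$$

## 4. Proof of the Theorem

**Lemma 2.** *Let $M$ have level at most $N$, and let $W\subset V(M)$ be a nonzero $S_\infty$-stable subspace. Then there is $E\in\mathbb C[S_{2N}]$ with $0\ne EW\subset V_{2N}(M)$.*

*Proof.* Put $\tau_r=(2r-1\ \ 2r)$ and $E_d=(1-\tau_1)\cdots(1-\tau_d)$, with $E_0=1$. The factors commute. A tuple $f$ of length at most $N$ is fixed by one of the disjoint transpositions $\tau_1,\dots,\tau_{N+1}$, say $\tau$. Every function of the form $(1-\tau)u$ vanishes at $f$. Thus $E_{N+1}V(M)=0$.

So there is $d\le N$ with $E_dW\ne0$ and $E_{d+1}W=0$. For distinct $i,j>2d$, the element $(1-(i\,j))E_d$ is conjugate to $E_{d+1}$ under $S_\infty$, so it also kills $W$. Hence $S_{>2d}$ fixes $E_dW$ pointwise. Take $E=E_d$. ∎

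### Proof of part (1)

Put $l=2N$ and apply Lemma 2 to $W=V(M)$. The operator $x_{l+1}$ commutes with $E$, so it preserves the nonzero finite-dimensional space $EV(M)\subset V_l(M)$. Thus for some $\alpha_1\in\mathbb C$ the space

$$\{v\in V_l(M):x_{l+1}v=\alpha_1v\}$$

is nonzero. By Lemma 1, the commuting operators $x_1,\dots,x_l$ preserve this space, so they have a common eigenvector in it. We obtain a nonzero morphism $v\colon[l]\to M$ and a point $\alpha\in\mathbb C^{l+1}$ with

$$x_iv=\alpha_{l+2-i}\,v\qquad(1\le i\le l+1).$$

Take $\pi=(1^l)$ and $\mathbf a=\alpha-\rho$. Then $\delta$ identifies $[l]$ with the underlying object of $M^t(\mathbf a)_\pi$. Since $c_0=(l+1,l,\dots,2,1,1,\dots)$, formula (4) reads $x_i\delta=\alpha_{l+2-i}\,\delta$ for $i\le l+1$.

It remains to check that $v$ commutes with $z$. That is, the morphism $r=z\circ(1\otimes v)-v\circ z$ from $\mathfrak h\otimes[l]$ to $M$ must vanish. We have

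$$\mathfrak h\otimes[l]=[l]^{\oplus l}\oplus[l+1],$$

where the summands correspond to the orbits of $e_i\otimes e_{(1,\dots,l)}$ for $i=1,\dots,l+1$. The restriction of $r$ to the $i$-th summand is $r_i\delta$. The map $V(v)$ is $S_\infty$-equivariant and sends $\delta$ to $v$, so

$$r_i\delta=z_iv-V(v)(z_i\delta)=x_iv-V(v)(x_i\delta)=0.$$

Thus $v\colon M^t(\mathbf a)_\pi\to M$ is a nonzero morphism in $\mathrm{Rep}(\mathscr H_t)$. If $M$ is simple, it is an epimorphism. ∎

### Proof of part (2)

Let $P=M^t(\mathbf a)_\pi$, which has level at most $l=|\pi|$. The spaces $V_m(P)$ and the action of $S_\infty$ do not depend on $\alpha$. We show that, for generic $\alpha$, every nonzero subspace of $V(P)$ stable under $S_\infty$ and the $x_i$ contains $\delta$.

Since $S_\infty$ is transitive on colourings, the functionals $v\mapsto(\sigma v)(c_0)$ span the dual of $V_{2l}(P)$. So we can choose $\sigma_1,\dots,\sigma_q\in S_\infty$ and a basis $v_1,\dots,v_q$ of $V_{2l}(P)$ such that $\big((\sigma_iv_j)(c_0)\big)_{i,j}$ is the identity matrix. Fix $m\ge2l$ with all $\sigma_i\in S_m$.

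The space $V_m(P)$ has a basis consisting of the indicator functions of the $S_{>m}$-orbits of colourings. These orbits are indexed by the words $w=(c(1),\dots,c(m))$. The word $w_0$ of $c_0$ corresponds to $\delta$. On $V_m(P)$ consider the operator

$$X=\sum_{i=1}^l2^i\,\big(x_i-\alpha_{c_0(i)}-n_i\big).$$

By (4), $X\delta=0$. By (5), $X$ is the sum of a matrix independent of $\alpha$ and the diagonal matrix with entries

$$\lambda_w(\alpha)=\sum_{i=1}^l2^i\,\big(\alpha_{w(i)}-\alpha_{c_0(i)}\big).$$

By uniqueness of binary expansions, the linear form $\lambda_w$ is zero only if $w$ agrees with $c_0$ on $1,\dots,l$. That uses up all the colours $\ge2$, and so forces $w=w_0$. Therefore $D=\prod_{w\ne w_0}\lambda_w$ is a nonzero homogeneous polynomial.

Let $\mathrm{adj}(X)$ be the adjugate matrix. By Cramer's rule, the $w$-coordinate of $\mathrm{adj}(X)u$ is the determinant of $X$ with column $w$ replaced by $u$. Column $w_0$ of $X$ is zero, so only the $w_0$-coordinate can be nonzero. Expanding that determinant in $\alpha$ gives

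$$\mathrm{adj}(X)\,u=\varphi_\alpha(u)\,\delta,\qquad\varphi_\alpha(u)=u(c_0)\,D(\alpha)+(\text{terms of degree}<\deg D).$$

Consequently

$$\Delta(\alpha):=\det\big(\varphi_\alpha(\sigma_iv_j)\big)_{i,j}=D(\alpha)^q+(\text{terms of lower degree})$$

is a nonzero polynomial.

Suppose that $\Delta(\alpha)\ne0$, and let $f\colon M\to P$ be a nonzero morphism in $\mathrm{Rep}(\mathscr H_t)$. The image $W$ of $V(f)$ is nonzero and is stable under $S_\infty$ and the $x_i$. By Lemma 2, it contains a nonzero $v\in V_{2l}(P)$. Since $\Delta(\alpha)\neq0$, we have $\varphi_\alpha(\sigma_iv)\ne0$ for some $i$. By the Cayley–Hamilton theorem, $\mathrm{adj}(X)$ is a polynomial in $X$, so $W$ contains

$$\mathrm{adj}(X)\,\sigma_iv=\varphi_\alpha(\sigma_iv)\,\delta .$$

Hence $\delta\in W$.

Finally, if $g\circ f=0$, then $V(g)$ kills $W$, so $g\circ\delta=0$. Since $\delta$ is a split epimorphism, $g=0$. Thus $f$ is an epimorphism, and $P$ is simple. ∎

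## 5. A remark on the size of $\pi$

The size $2N$ in part (1) cannot in general be replaced by "at most $N$". Let $t\notin\mathbb Z_{\ge0}$, and write $\mathfrak h=[0]\oplus\mathfrak h_0$. With $z=0$, the object $\mathfrak h_0$ is simple in $\mathrm{Rep}(\mathscr H_t)$ and has level $1$. We have $V_0(\mathfrak h_0)=0$, and $V_1(\mathfrak h_0)$ is spanned by the function $v=t\cdot\mathbf 1_{\{1\}}-1$ on $\mathbb N$. The function $x_2v=(1\,2)v$ is not a multiple of $v$. By (4), no $M^t(\mathbf a)_\pi$ with $|\pi|\le1$ has a nonzero morphism to $\mathfrak h_0$.

So the auxiliary bound $|\pi|\le N$ stated in [M, Lemma 4.8] is too small when the factor $\mathscr H_{t-l}$ comes first, as it does in the definition of $M^t(\mathbf a)_\pi$. Part (1) shows that the lemma holds with $2N$ in place of $N$.
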